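\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[A polynomial model for thin loop algebras]{A polynomial model for the thin loop algebras of Albert-Zassenhaus algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nottingham Lie algebras are thin Lie algebras whose second diamond occurs in degree a power of the characteristic.
Avitabile and Mattarei realized those whose diamond types follow an arithmetic progression not contained in the prime field
as loop algebras of the Albert-Zassenhaus algebra $H(2;(1,n);\Phi(1))$.
We give a short proof of their theorem, with the same hypotheses, generators, basis and grading.
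We write the thin algebra down directly, by means of a first-order bracket on polynomials with divided power coefficients,
and then map it onto the Albert-Zassenhaus algebra by a substitution of variables.
Neither root space decompositions nor grading switching are needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A Lie algebra $L=\bigoplus_{k\ge1}L_k$ over a field $\F$, graded over the positive integers,
is \emph{thin}~\cite{CMNS} when $L_1$ has dimension two and $L$ has the \emph{covering property}
\begin{equation}\label{eq:covering}
[c,L_1]=L_{k+1}\qquad\text{whenever $0\ne c\in L_k$.}
\end{equation}
No component can then have dimension greater than two.
Those of dimension two are the \emph{diamonds}, which are numbered by increasing degree, starting from $L_1$.
If $\F$ has characteristic $p>0$ and the second diamond has degree $q=p^n$, one speaks of a \emph{Nottingham Lie algebra}.
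The diamonds after the first are then described by their \emph{types} $\mu_2=-1,\mu_3,\mu_4,\ldots$

Caranti and Mattarei~\cite{CM04} proved, for $p>5$, that an infinite-dimensional Nottingham Lie algebra with a diamond
of finite type $\mu_3\neq0,1$ in degree $2q-1$ is determined by $q$ and $\mu_3$,
and that its types form an arithmetic progression.
Existence is due to Caranti~\cite{Car97} for $\mu_3=-1$, and to Avitabile~\cite{Avi02} for the other values in $\F_p$.
The case $\mu_3\notin\F_p$ was settled by the main theorem of Avitabile and Mattarei in~\cite[Theorem~6.1]{AM07}.
That theorem exhibits, in every odd characteristic, an explicit cyclic grading of the Albert-Zassenhaus algebra
$H=H(2;(1,n);\Phi(1))$ whose loop algebra is thin with the required types.
It remains the source for this case in the recent classification of Nottingham algebras, see~\cite[Theorem~4.1]{ACM26}.
Our purpose is to give a simpler proof of it. The full statement is Theorem~\ref{thm:main} below.

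Most of the work in the known arguments goes into producing the grading.
The proof in~\cite{AM07}, modelled on~\cite[Section~7]{CM05}, chooses a semisimple element in a Zassenhaus subalgebra of $H$,
and finds its characteristic polynomial and eigenvectors on each of the $q$ components of a $\Z$-grading.
It then intersects the two decompositions, extracts the structure constants by comparing coefficients,
and passes to a cyclic quotient of the grading group.
In the sequel~\cite{AM14}, analogous gradings of larger Albert-Zassenhaus algebras are obtained from a general
theorem on \emph{grading switching}, which rests on a congruence for Laguerre polynomials~\cite{AM15}.

We avoid these steps by starting from the infinite-dimensional algebra, where the grading is evident.
For divided power polynomials $f,g$ in one variable $y$, and an arithmetic progression $(w_a)$ in $\F$, we set
\[
[fz^a,gz^b]=(w_bf'g-w_afg')\,z^{a+b}.
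\]
With suitable degrees and a suitable progression, the positive part of this algebra is the desired thin algebra.
This already proves existence, over any field containing $\mu_3$ and without reference to $H$.
The link with $H$ is a substitution $y\mapsto vy$.
It is a homomorphism by the chain rule and the formula for the derivative of a truncated exponential,
and it carries the monomials to the graded basis of~\cite{AM07}.

Several ingredients are borrowed.
The bracket has the shape of the first Rankin-Cohen bracket~\cite{Zag94}, or of the Poisson bracket of tensor densities,
and brackets of this shape define some of Xu's generalized Block algebras~\cite{Xu99}.
Letting a generator act through differentiation of truncated polynomials recalls the inflation procedure of~\cite{CMN97}.
The exponent of $z$ is one of the two degrees in the double grading of~\cite[Section~3]{ACM26}.
Truncated exponentials are the usual tool for passing between the two standard bases of a Zassenhaus algebra, see~\cite[Section~2]{CM05},
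and we found our substitution by factorizing the basis elements of~\cite{AM07}.
Finally, once the action of the generators is known, we check the covering property as that paper does.
What we add is the model and the homomorphism, which replace the rest of the argument.
The proof takes nothing but definitions from the works cited.

Sections~\ref{sec:Nottingham} and~\ref{sec:Cartan} fix those definitions.
The proof occupies Section~\ref{sec:model}, on the model, and Section~\ref{sec:loop}, on the substitution.
Section~\ref{sec:prime} is a supplement, showing that the same model covers types in the prime field and characteristic two.

\section{Nottingham Lie algebras and loop algebras}\label{sec:Nottingham}

Throughout, $\F$ is a field of characteristic $p>0$, and $q=p^n$ with $n\ge1$.
Until Section~\ref{sec:prime} we take $p$ odd.
Long brackets are left-normed, so $[a,b,c]=[[a,b],c]$.

Let $L$ be thin with second diamond $L_q$, and let $X,Y$ be a basis of $L_1$.
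Suppose that $L_k$ is a diamond and that $L_{k-1}=\F V$.
The diamond has \emph{type} $\mu\in\F$ if
\begin{equation}\label{eq:type}
[V,X,X]=0=[V,Y,Y],\qquad (1-\mu)[V,X,Y]=\mu[V,Y,X].
\end{equation}
Here the generators are normalized by asking that $L_q$ has type $-1$ and, if $q>3$, that $[L_2,Y]=0$.
These are the conventions of~\cite[Sections~2 and~3]{AM07}.
For $\mu=0$ or $1$ the relations~\eqref{eq:type} are also applied to one-dimensional components $L_k$,
which are then called \emph{fake} diamonds.
These will only appear in Section~\ref{sec:prime}.

\begin{definition}\label{def:loop}
The \emph{loop algebra} of a cyclically graded Lie algebra $S=\bigoplus_{\bar k\in\Z/m\Z}S_{\bar k}$
is the subalgebra generated by $S_{\bar1}\otimes T$ in $S\otimes\F[T]$, graded by the powers of $T$.
\end{definition}

\section{Divided powers and the Albert-Zassenhaus algebra}\label{sec:Cartan}

The divided power algebra $\OO=\OO(1;n)$ is the commutative associative algebra with basis $y^{(j)}$, for $0\le j<q$,
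and product $y^{(j)}y^{(l)}=\binom{j+l}{j}y^{(j+l)}$.
We read $y^{(j)}$ as zero for $j$ out of range, and write $1=y^{(0)}$, $y=y^{(1)}$ and $\bar y=y^{(q-1)}$.
The rule $y^{(j)}\mapsto y^{(j-1)}$ defines a derivation of $\OO$, written $f\mapsto f'$ or $\partial_y$.
In the same way, $A=\OO(1;1)$ has basis $x^{(i)}$, for $0\le i<p$, and a derivation $\partial_x$.
We set $\bar x=x^{(p-1)}$.

The Lie algebra $H=H(2;(1,n);\Phi(1))$ is the space $A\otimes\OO=\bigoplus_{j=0}^{q-1}Ay^{(j)}$ with the bracket
\begin{equation}\label{eq:H}
\{F,G\}=\partial_yF\cdot DG-DF\cdot\partial_yG,
\qquad\text{where $DF=\partial_xF+\bar xF$.}
\end{equation}
This is the realization adopted in~\cite[Section~4]{AM07}, which follows~\cite[\S6.5]{Str04} up to sign.
Note that $D(FG)=DF\cdot G+F\,\partial_xG$.

\section{Nottingham Lie algebras with diamonds of finite types}\label{sec:model}

Given $\rho,\sigma\in\F$, set $w_a=\rho+(1-a)\sigma$ for $a\in\Z$, so that
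\begin{equation}\label{eq:affine}
w_a+w_b=w_{a+b}+w_0.
\end{equation}
Let $P$ be the space $\OO[z,z^{-1}]$ with the alternating bilinear product
\begin{equation}\label{eq:P}
[fz^a,gz^b]=(w_bf'g-w_afg')\,z^{a+b}\qquad\text{for $f,g\in\OO$.}
\end{equation}
This is a Lie algebra.
Indeed, $[fz^a,gz^b,hz^c]$ equals $z^{a+b+c}$ times
\[
w_c(w_bf''g-w_afg'')h+w_c(w_b-w_a)f'g'h-w_{a+b}(w_bf'g-w_afg')h'.
\]
In the cyclic sum the second derivatives cancel, and $f'g'h$ has coefficient $w_c(w_b-w_a-w_{b+c}+w_{c+a})=0$.
The other two coefficients vanish by symmetry.

By~\eqref{eq:P}, we get a $\Z$-grading $P=\bigoplus_kP_k$ by setting
\[
\deg\bigl(y^{(j)}z^a\bigr)=a(q-1)+1-j.
\]
Its positive part is $P^+=\F1\oplus z\OO[z]$.
For $a\ge0$ the component of degree $a(q-1)+1$ has basis $z^a$, $\bar yz^{a+1}$.
Every other component of $P^+$ is spanned by one monomial $y^{(j)}z^a$, with $a\ge1$ and $1\le j\le q-2$.
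In particular, $P_1$ has basis
\[
\xi=1,\qquad\eta=\bar yz.
\]
Since $y\cdot y^{(q-2)}=-\bar y$, formula~\eqref{eq:P} gives
\begin{equation}\label{eq:action}
[fz^a,\xi]=w_0f'z^a,\qquad
[y^{(j)}z^a,\eta]=
\begin{cases}
-w_a\,y^{(q-2)}z^{a+1}&\text{if $j=0$,}\\
(w_1+w_a)\,\bar yz^{a+1}&\text{if $j=1$,}\\
0&\text{if $j\ge2$.}
\end{cases}
\end{equation}

Assume now that $\rho\notin\F_p\sigma$.
As $p$ is odd, none of the scalars $w_a$ and $w_1+w_a=2\rho+(1-a)\sigma$ is zero.
The covering property~\eqref{eq:covering} then follows from~\eqref{eq:action} in three cases.
If $2\le j\le q-2$, then $[y^{(j)}z^a,\xi]$ spans the component which follows that of $y^{(j)}z^a$.
If $V=yz^a$, then
\[
[V,\xi]=w_0z^a\qquad\text{and}\qquad[V,\eta]=(w_1+w_a)\bar yz^{a+1}
\]
span the two-dimensional component of degree $a(q-1)+1$.
Lastly, for $a\ge 0$ the next component is spanned by $W=y^{(q-2)}z^{a+1}$.
The brackets of a nonzero element $cz^a+d\bar yz^{a+1}$ with $\xi$ and $\eta$ are $dw_0W$ and $-cw_aW$, which are not both zero.

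The same formulas give
\begin{equation}\label{eq:diamond}
[V,\xi,\xi]=0=[V,\eta,\eta],\qquad
[V,\xi,\eta]=-w_0w_aW,\qquad
[V,\eta,\xi]=w_0(w_1+w_a)W.
\end{equation}
Hence, for $a\ge1$, the relations~\eqref{eq:type} hold in the $(a+1)$st diamond with
\[
\mu=-w_a/w_1=-1+(a-1)\sigma/\rho.
\]
For $a=1$ this equals $-1$, and if $q>3$ then $\eta$ centralizes $P_2=\F y^{(q-2)}z$.
Thus $\xi$ and $\eta$ are normalized as in Section~\ref{sec:Nottingham}.
We record what has been proved.

\begin{theorem}\label{thm:model}
Let $\F$ have odd characteristic $p$, and let $\rho,\sigma\in\F$ with $\rho\notin\F_p\sigma$.
Then $P^+$ is thin, and its diamonds are precisely the components of degree congruent to $1$ modulo $q-1$.
For $t\ge2$ the $t$th diamond has type $\mu_t=-1+(t-2)\sigma/\rho$.
\end{theorem}

With $\rho=1$ and $\sigma=\mu_3+1$ we obtain a Nottingham Lie algebra with any prescribed $\mu_3\in\F\setminus\F_p$.
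The field need not be perfect, a point for which~\cite{AM07} appeals to the results of~\cite{CM04}.

\section{The cyclic grading of the Albert-Zassenhaus algebra}\label{sec:loop}

In this section we assume that $\sigma\ne0$ and $\rho^p-\sigma^{p-1}\rho=1$.
The additive map $\alpha\mapsto\alpha^p-\sigma^{p-1}\alpha$ vanishes on $\F_p\sigma$.
Therefore $\rho\notin\F_p\sigma$, so that Theorem~\ref{thm:model} applies and $\sigma/\rho\notin\F_p$.
For the same reason,
\begin{equation}\label{eq:roots}
w_a^p-\sigma^{p-1}w_a=1\qquad\text{for all $a\in\Z$.}
\end{equation}

For $\alpha\in\F$, consider the following units of $A$:
\[
E(\alpha)=\sum_{i=0}^{p-1}\alpha^ix^{(i)},\qquad
u=1+\sigma^{p-1}\bar x,\qquad
v=uE(-w_0).
\]
The binomial theorem gives $E(\alpha)E(\beta)=E(\alpha+\beta)$.
Because $\bar xx^{(i)}=0$ for $i>0$, we have $\bar xE(\alpha)=\bar x$, and $u^j=1+j\sigma^{p-1}\bar x$ for all $j\in\Z$.
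Now $\partial_xE(\alpha)=\alpha E(\alpha)-\alpha^p\bar x$, and so~\eqref{eq:roots} yields
\begin{equation}\label{eq:key}
DE(w_a)=w_aE(w_a)+(1-w_a^p)\bar x=w_a\bigl(E(w_a)-\sigma^{p-1}\bar x\bigr)=w_au^{-1}E(w_a).
\end{equation}

Write $f(vy)$ for the image of $f\in\OO$ under the homomorphism of associative algebras $\OO\to A\otimes\OO$ given by $y^{(j)}\mapsto v^jy^{(j)}$.
The chain rule holds in the form
\[
\partial_y\bigl(f(vy)\bigr)=v\,f'(vy),\qquad
\partial_x\bigl(f(vy)\bigr)=(\partial_xv)\,y\,f'(vy),
\]
as one sees on $f=y^{(j)}$, using $y\cdot y^{(j-1)}=jy^{(j)}$.
Define a linear map
\[
\varphi:P\to H,\qquad \varphi(fz^a)=E(w_a)\,f(vy).
\]
By the chain rule and~\eqref{eq:key},
\begin{align*}
\partial_y\varphi(fz^a)&=E(w_a)\,v\,f'(vy),\\
D\varphi(fz^a)&=E(w_a)\bigl(w_au^{-1}f(vy)+(\partial_xv)\,y\,f'(vy)\bigr).
\end{align*}
When we insert these expressions in~\eqref{eq:H}, the two terms containing $\partial_xv$ cancel, leaving
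\[
\{\varphi(fz^a),\varphi(gz^b)\}=vu^{-1}E(w_a+w_b)\cdot(w_bf'g-w_afg')(vy).
\]
Here $vu^{-1}E(w_a+w_b)=E(w_{a+b})$ by~\eqref{eq:affine}, so the right-hand side is $\varphi([fz^a,gz^b])$.
Thus \emph{$\varphi$ is a homomorphism of Lie algebras}.

It remains to look at the images of the monomials.
In the notation of~\cite{AM07}, put
\begin{equation}\label{eq:basis}
e_{1-j,\alpha}=\Bigl(j\sigma^{p-1}\bar x+\sum_{i=0}^{p-1}\alpha^ix^{(i)}\Bigr)y^{(j)}
\qquad\text{for $0\le j<q$ and $\alpha\in(1-j)\rho+\F_p\sigma$.}
\end{equation}
The expression in parentheses equals $u^jE(\alpha)$, whence
\begin{equation}\label{eq:images}
\varphi\bigl(y^{(j)}z^a\bigr)=v^jE(w_a)\,y^{(j)}=e_{r,\,r\rho+s\sigma},
\qquad\text{with $r=1-j$ and $s=1-j-a$.}
\end{equation}
The degree $a(q-1)+1-j$ of this monomial is congruent to $r$ modulo $q-1$, and to $s$ modulo $p$.
In particular, $\varphi(\xi)=e_{1,\rho+\sigma}$ and $\varphi(\eta)=e_{2-q,2\rho+\sigma}$.

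Since $\sigma\ne0$, the scalars $w_0,\dots,w_{p-1}$ are distinct.
By Vandermonde's determinant, $E(w_0),\dots,E(w_{p-1})$ form a basis of $A$, and so do their products with the unit $v^j$.
Hence the elements~\eqref{eq:basis} form a basis of $H$,
and two monomials are sent to the same basis element exactly when they differ by a power of $z^p$.
Multiplication by $z^p$ raises degrees by $m=p(q-1)$.
So the monomials in any $m$ consecutive degrees are mapped bijectively onto the basis.
It follows that $\varphi$ is injective on each $P_k$, that $H_{\bar k}=\varphi(P_k)$ depends only on $k$ modulo $m$, and that
\[
H=\bigoplus_{\bar k\in\Z/m\Z}H_{\bar k}.
\]
Because $\varphi$ is a homomorphism, this is a grading, and sending $c\in P_k$ to $\varphi(c)\otimes T^k$ is an isomorphism of graded Lie algebras
\[
P^+\cong\bigoplus_{k\ge1}H_{\bar k}\otimes T^k.
\]
Being thin, $P^+$ is generated by $\xi$ and $\eta$.
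Therefore the right-hand side is the loop algebra of $H$.
Moreover, $\varphi(\xi)$ and $\varphi(\eta)$ generate $\varphi(P^+)=H$, and so their degrees determine the grading.
Together with Theorem~\ref{thm:model}, this proves all of the following.

\begin{theorem}[{Avitabile and Mattarei~\cite[Theorem~6.1]{AM07}}]\label{thm:main}
Let $q=p^n>1$ be a power of the odd characteristic $p$ of $\F$,
and let $\rho,\sigma\in\F$ satisfy $\sigma\neq0$ and $\rho^p-\sigma^{p-1}\rho=1$.
Then $H(2;(1,n);\Phi(1))$ is generated by
\[
X=e_{1,\rho+\sigma}=\sum_{i=0}^{p-1}(\rho+\sigma)^ix^{(i)},
\qquad
Y=e_{2-q,2\rho+\sigma}=-\sigma^{p-1}\bar x\bar y+\sum_{i=0}^{p-1}(2\rho+\sigma)^ix^{(i)}\bar y,
\]
and has exactly one grading over $\Z/p(q-1)\Z$ in which $X$ and $Y$ have degree one.
The elements~\eqref{eq:basis} form a homogeneous basis,
the degree of $e_{r,r\rho+s\sigma}$ being congruent to $r$ modulo $q-1$ and to $s$ modulo $p$.

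The loop algebra of this grading is thin.
Its diamonds are the components of degree congruent to $1$ modulo $q-1$, so the second one has degree $q$.
For $t\ge2$ the $t$th diamond has type $-1+(t-2)\sigma/\rho$, and this arithmetic progression is not contained in $\F_p$.
\end{theorem}

\section{Nottingham Lie algebras with diamond types in the prime field}\label{sec:prime}

The diamond patterns of~\cite{Car97,Avi02} are recovered in~\cite[Section~7]{AM07}
from a Zassenhaus subalgebra of $H$ and from a deformation argument, respectively.
In the model it is enough to let some coefficients vanish.
Here $p$ is any prime, $q>2$, and the only condition on $\rho$ and $\sigma$ is $\rho\ne0$.
The description of the components of $P^+$ and the formulas~\eqref{eq:action} remain valid.
We keep the notation $\mu_{a+1}=-w_a/\rho$.

Since $w_0$ may now be zero, we first replace $\xi$.
By~\eqref{eq:P}, the map $fz^a\mapsto f'z^a$ is a derivation of degree one of the subalgebra $z\OO[z]$.
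Form the semidirect sum $\F\delta\oplus z\OO[z]$, with $[fz^a,\delta]=f'z^a$.
When $w_0\neq0$ this is just $P^+$, with $\delta=\xi/w_0$.
Let $M$ be its subalgebra generated by $\delta$ and $\eta$.
For $a\ge1$, with $V$ and $W$ as in Section~\ref{sec:model} and $\mu=\mu_{a+1}$, we have $[V,\delta,\delta]=0=[V,\eta,\eta]$ and
\begin{align*}
[V,\delta]&=z^a,&[V,\delta,\eta]&=\rho\mu W,\\
[V,\eta]&=\rho(1-\mu)\bar yz^{a+1},&[V,\eta,\delta]&=\rho(1-\mu)W.
\end{align*}
The two elements in the right-hand column add up to $\rho W\ne0$.
By induction on the degree, $M$ is spanned by $\delta$ and the monomials of $z\OO[z]$,
except for those $\bar yz^{a+1}$ with $a\ge1$ and $\mu_{a+1}=1$.
The monomials $z^a$ with $a\ge1$ and $\mu_{a+1}=0$ commute with $\delta$ and $\eta$, and so span a central ideal $C$ of $M$.

For $a\ge1$, the component of $M/C$ of degree $a(q-1)+1$ is spanned by $z^a$ if $\mu=1$,
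by $\bar yz^{a+1}$ if $\mu=0$, and has these two monomials as a basis otherwise.
In each case the formulas above show that any nonzero element of it has a nonzero multiple of $W$ among its brackets with $\delta$ and $\eta$.
The covering property is clear in degree one, and in the remaining degrees it follows from~\eqref{eq:action} as before.
Since the formulas also give the relations~\eqref{eq:type}, we have the following result.

\begin{theorem}\label{thm:prime}
Let $q>2$, and let $\rho,\sigma\in\F$ with $\rho\neq0$.
Then $M/C$ is infinite-dimensional and has the covering property.
For $t\ge2$ its component of degree $(t-1)(q-1)+1$ is a diamond of type $-1+(t-2)\sigma/\rho$,
which is fake exactly when this type is $0$ or $1$.
All other components of degree greater than one have dimension one.
\end{theorem}

\begin{rem}\label{rem:two}
Let $p=2$ and $q>2$, and let $\rho$ and $\sigma$ be as in Section~\ref{sec:loop}.
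The construction of $\varphi$ and of the grading of $H$ made no use of the parity of $p$.
No $w_a$ vanishes, so $C=0$, and the loop algebra of $H$ is isomorphic with the subalgebra $M$ of $P^+$.
For $a\ge1$, its diamond in degree $a(q-1)+1$ is fake of type $1$ if $a$ is odd, and has type $-1+\sigma/\rho$ if $a$ is even.
Here $Y=\bar y$, and the subalgebra $\varphi(M)$ generated by $X$ and $Y$ is spanned by all monomials $x^{(i)}y^{(j)}$ other than $\bar x\bar y$.
This is the version of Theorem~\ref{thm:main} in characteristic two described in~\cite[Remark~6.2]{AM07}.
\end{rem}

\end{document}
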